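# Quantum Fusion of Independent Networks at the Optimal Rate–Loss Scaling Based on User-Heralded Entanglement Swapping

Claude

*Autonomous unpublished manuscript*

## Abstract

Entanglement swapping can merge independent quantum networks whose users own only receivers. Its rate, however, falls quickly with loss. Let $t$ be the transmittance from a network's provider to the swapping hub, and $\eta$ the efficiency from the provider to a user. Network fusion has been demonstrated with a scheme whose rate scales as $t^2\eta^2$, and single-click swapping raises this to $t\eta^2$. Here we prove that the key rate cannot scale better than $t\eta^2$, whatever the sources and measurements, unless the network acts on messages from its users. We then give a scheme that breaks this limit. Users report which time slots gave a detection, and the hub interferes only the partners of those slots. With down-conversion sources, laser light and threshold detectors, pairs of infidelity $\varepsilon$ are produced at a rate of order $t\eta\varepsilon^2$, compared with $t\eta^2\varepsilon^3$ previously. The secret-key rate scales as $t\eta$, the square root of the user-to-user transmittance, with neither the providers nor the hub trusted. A second bound shows that no hub can improve this scaling. The results are analytical and include all multi-photon terms.

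## Introduction

In a fully connected entanglement network, one provider serves many users, who need no light source and need not trust the provider [1,2]. Huang et al. [3] fused two such networks into one with 18 users. In their active temporal and wavelength multiplexing (ATWM) scheme, each provider sends one wavelength channel to a hub, and the time slots of that channel are entangled with different users. A two-photon Bell measurement joins the users whose slots coincide, with an average fidelity of 84.5%. Each delay setting serves nine of the 81 cross-network pairs. Four photons must be detected, so the rate scales as $t^2\eta^2$. Recent experiments have increased the rate and fidelity of two-photon swapping [4,5], with the same dependence on loss.

Single-photon interference removes one factor of $t$ [6,7]. Shimizu et al. [8] applied it to polarization qubits by combining a two-mode squeezed vacuum with a weak coherent pulse, in an arrangement related to that of Tan, Walls and Collett [9]. Their rate is proportional to $t\eta^2\mu\nu$, where $\mu$ and $\nu$ are the mean numbers of pairs and of coherent photons. Their leading-order fidelity obeys $1/F=1+3\nu/2+(2-t)\mu/\nu$, so infidelity $\varepsilon$ limits the rate to order $t\eta^2\varepsilon^3$. This is the best loss scaling we know of for memoryless swapping between users who only receive.

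In this work we determine the optimal loss scaling of network fusion and give a scheme that attains it. We keep the multiplexing of Ref. [3] and the source state of Ref. [8], and let the users' own detections decide which slots are swapped. Pairing pulses according to heralds is an established idea. It has been used to synchronize down-conversion sources [10], in adaptive measurement-device-independent key distribution [11], and with single-photon interference and fast classical signalling by Winnel et al. [12]. In those key-distribution schemes the users operate trusted transmitters. Swapping after the users have measured is the delayed-choice arrangement of Peres [13]. Our contributions are the fusion protocol, its rate and fidelity bounds for any number of networks, and two upper bounds. These show that user feedback is necessary and that the resulting scaling is optimal.

# Result

## Scheme of network fusion and network architecture

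### a Providers and users

Each provider is connected to its users by access links and to the hub by a trunk. The access efficiency $\eta$ and trunk transmittance $t$ include the detectors at their ends.

In each clock cycle a provider fires one pump pulse, which defines a *slot*. As in ATWM, the pump wavelength determines which user's channel is paired with the trunk channel. Each user keeps a single wavelength. The state emitted in a slot is

$$
|\psi\rangle=\sqrt{1-z}\sum_{n\ge0}z^{n/2}|n\rangle_{a_H}|n\rangle_b\otimes|\sqrt\nu\rangle_{a_V},\qquad z=\frac{\mu}{1+\mu}. \tag{1}
$$

Here $a_H$ and $a_V$ are the user's polarization modes, $b$ is the trunk mode, and $|\sqrt\nu\rangle$ is a coherent state. The component with one photon for the user is proportional to $\sqrt\nu|V\rangle|0\rangle_b+\sqrt z|H\rangle|1\rangle_b$.

Each user has a polarization analyzer and two threshold detectors of equal efficiency. The probability of a click in a slot is

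$$
p=1-\frac{e^{-\eta\nu}}{1+\eta\mu}, \tag{2}
$$

in every basis. We assume independent slots, matched modes, stable phases and no dark counts. Phases and dark counts are considered in Methods.

### b User-heralded pairing

To connect $m\ge2$ networks, the cycles are grouped into blocks of length $L$. Each block is processed as follows.

1. The users measure their slots and report which ones clicked. They keep their bases and outcomes private.
2. The hub selects one clicked slot from each network, uniformly at random. If some network has none, the block is discarded.
3. The hub sends the $m$ selected trunk modes through an interferometer with $D$ threshold detectors. The amplitude from input $k$ to detector $j$ is $U_{jk}=e^{i\theta_{jk}}/\sqrt D$.
4. The hub accepts if exactly one detector fires, and announces its index $j$.

The target state of the selected users is

$$
|W_j\rangle=\frac1{\sqrt m}\sum_{k=1}^m e^{i\theta_{jk}}|V\cdots V H_k V\cdots V\rangle . \tag{3}
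$$

For $m=2$ and real $U$, it is one of the Bell states $|\Psi^\pm\rangle=(|HV\rangle\pm|VH\rangle)/\sqrt2$.

Step 3 can be realized in two ways. A switchable delay can align the selected slots on a balanced $m$-port, so that $D=m$. Alternatively, one shutter per trunk can block the unselected slots, and a fixed Fourier or Hadamard transformation can mix all $D=mL$ modes. Any $m$ columns of such a matrix have the required form, so only the shutters depend on the users' reports. We write $\kappa$ for the transmittance of the added components, taken equal for all selected modes. Ideal components have $\kappa=1$.

The selected slots are uniform and independent. Two users who own fractions $f_A$ and $f_B$ of their networks' slots in a block therefore receive the share $f_Af_B$ of its pairs. All cross-network pairs are served in one run, and the total rate does not depend on the number of users. Links within a network are supplied by ordinary ATWM in separate cycles. Any number of networks can be fully connected by serving them two at a time.

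## Rate and fidelity of the fused network

Let $R$ be the number of accepted blocks per clock cycle. Let $F$ be the mean fidelity to Eq. (3) of the state that governs the users' outcomes in accepted blocks. Every event in which a user receives more than one photon counts as an error.

**Theorem 1.** *For all $t$, $\eta$, $\kappa$ in $(0,1]$ and $0<\varepsilon\le0.4$, there are $\mu$, $\nu$ and $L$ such that $F\ge1-\varepsilon$ and*

$$
R\ge\frac{\kappa t\eta\,\varepsilon^2}{24}\quad(m=2),\qquad 
R\ge\frac{\kappa t\eta\,\varepsilon^2}{36(m-1)\ln 2m}\quad(\text{any }m). \tag{4}
$$

With a fixed delay, all $m$ users must click in the same cycle, which has probability $p^m$. With $L$ of order $1/p$, a constant fraction of blocks contains a click in every network. The selection leaves the conditional state unchanged, so this gain costs no fidelity. For the same sources, a fixed delay gives a rate of order $t\eta^m\varepsilon^{m+1}$, whereas Eq. (4) is linear in $\eta$ for every $m$.

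For $m=2$, the rate of the single-pair events that produce the target state is multiplied by exactly

$$
\Gamma=\kappa\,\frac{[1-(1-p)^L]^2}{Lp^2}. \tag{5}
$$

A suitable $L$ gives $\Gamma\ge0.389\,\kappa/p$. Ref. [8] reports $\nu\approx0.10$, $\mu\approx0.006$ and $\eta\approx0.20\times0.12$. For these values $p=2.54\times10^{-3}$, and $L=512$ gives $\Gamma\approx160\kappa$. The delay line then needs six switches per arm. At an assumed loss of 1 dB per switch, and with no further buffer, the gain is 40.

## Secret key between the networks

The users run the BBM92 protocol [14]. They choose actively between the bases $Z$ (horizontal/vertical) and $X$ (diagonal), and assign a random bit to each double click.

**Theorem 2.** *Let $m=2$, let $U$ be real, and take $\nu=0.03$ and $\mu=0.0015$. For a suitable $L$, the asymptotic secret key per cycle satisfies*

$$
K\ge2.7\times10^{-4}\,\kappa t\eta . \tag{6}
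$$

*The secrecy of the key requires no assumption about the providers or the hub.*

The user-to-user transmittance is $T=(t\eta)^2$, so $K$ scales as $\sqrt T$. A direct link yields at most $-\log_2(1-T)$ bits per mode [15]. Even if the direct link is allowed two modes per cycle, Eq. (6) exceeds this bound once $t\eta<9\times10^{-5}\kappa$.

## Limits on any fusion scheme

Consider now an arbitrary protocol between networks A and B. Its only quantum channels are pure-loss trunks of transmittance $t<1$ and pure-loss links of transmittance $\eta$ from the providers to their users. The sources may emit any finite-energy states, including states entangled across slots. The users of each network may pool their systems and process them arbitrarily. Messages are public, and the adversary holds all lost light and everything left with the providers and the hub. Write

$$
\Lambda(t)=\log_2\frac{1+t}{1-t},\qquad q=\lfloor1/\eta\rfloor .
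$$

**Theorem 3.** *Let $K$ be the asymptotic secret key between the two groups of users, per mode sent through trunk A.*

*(a) If the providers and the hub never act on a message from a user, then*

$$
K\le\Lambda(t)/q^2 . \tag{7}
$$

*This holds even if they have perfect quantum memories and communicate freely with each other.*

*(b) If provider A only emits a state fixed in advance, while the hub and network B are unrestricted, then*

$$
K\le\Lambda(t)/q . \tag{8}
$$

At high loss these bounds are about $2.9\,t\eta^2$ and $2.9\,t\eta$. Both are tight up to constant factors. The case $L=1$ needs no feedback and attains the scaling of Eq. (7). Theorem 2 with ideal components attains the scaling of Eq. (8).

Part (a) covers the swapping schemes demonstrated in Refs. [3–5,8]. It also covers any improvement of them through deterministic sources, complete Bell measurements or multiplexing that does not use the users' reports.

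## Discussion

The scheme improves on fixed-delay single-click swapping in two respects. It removes one factor of the access efficiency, and it lowers the cost of high fidelity from $\varepsilon^3$ to $\varepsilon^2$. The users' optics remain a polarization analyzer and threshold detectors.

The main new requirement is that the reports reach the hub in time. Let $\ell_a$ and $\ell_t$ be the access and trunk lengths, $n_g$ the group index, and $t_0$ the block duration plus electronic latency. Following Ref. [12], the reports can travel at the vacuum speed of light $c$, over a path of length at most $\ell_a+\ell_t$. No buffer is then needed if

$$
(n_g+1)\ell_a+ct_0\le(n_g-1)\ell_t . \tag{9}
$$

For $n_g=1.47$, $\ell_t=100$ km and $t_0=5\ \mu$s, this permits access links of 18 km. If the reports travel in ordinary fibre, a buffer of length $2\ell_a+ct_0/n_g$ is needed and its loss enters $\kappa$. In that case the scheme compensates for coupling, filtering and detection losses and for the weak sources, but becomes more sensitive to attenuation in the access fibre.

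The result has further limits. It is theoretical, and we report no experiment or simulation. Like Ref. [8] and unlike Ref. [3], the scheme needs phase-stable trunks. The users measure before the swap, so it supplies entangled measurement statistics and keys, but no stored entanglement. The constants in Eqs. (6) and (8) differ by about $10^4$, so Eq. (6) overtakes the universal bound (7) only at very high access loss. The gain over the existing single-click scheme, Eq. (5), appears at ordinary losses. Finally, the optimality concerns the geometry of Theorem 3. Nested architectures with further active nodes can scale better [12].

## Conclusion

For two networks of receivers joined through a hub, the optimal key rate scales as $t\eta^2$ without user feedback and as $t\eta$ when the hub may use it. One public bit per slot suffices to reach the second scaling with down-conversion sources and threshold detectors. The same method connects any fixed number of networks in a W state at a rate linear in both transmittances.

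## Materials and methods

**State of the selected slots.** First fix one slot in each of the $m$ networks, without any selection. Let $\rho_j$ be the unnormalized state of the users when all of them click and only hub detector $j$ fires. Put $Q=\sum_j\operatorname{Tr}\rho_j$.

Let $N_k$ be the number of pairs emitted by provider $k$, and $N=\sum_kN_k$. The hub's measurement operators, including the trunk loss, commute with the total photon number in the trunks. Hence $\rho_j$ is a sum of positive operators, one for each $N$.

The $N=1$ component of the sources is $(1-z)^{m/2}\sqrt z\sum_k a_{H,k}^\dagger b_k^\dagger|0\rangle$, multiplied by the coherent states. A click of detector $j$ replaces $b_k^\dagger$ by $\sqrt{\kappa t}\,U_{jk}$. The access links transmit the $H$ photon with probability $\eta$ and change each coherent amplitude to $\sqrt{\eta\nu}$. When the $H$ photon survives, the component with exactly one photon at each user is

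$$
\Big[(1-z)^m z\,\kappa t\,\eta\,(\eta\nu)^{m-1}e^{-m\eta\nu}\,\frac mD\Big]^{1/2}|W_j\rangle .
$$

Summing the squared norms over the $D$ detectors gives

$$
G=\frac{m\kappa t\,\eta^m\mu\,\nu^{m-1}e^{-m\eta\nu}}{(1+\mu)^{m+1}} . \tag{10}
$$

It follows that $Q\ge G$ and $F\ge G/Q$.

Acceptance requires at least one photon at the hub and a click at each user. Given the $N_k$, these events are independent. The first has probability at most $\kappa tN$. User $k$ clicks with probability

$$
1-e^{-\eta\nu}(1-\eta)^{N_k}\le\eta e^{-\eta\nu}(\tilde\nu+N_k),\qquad \tilde\nu=\frac{e^{\eta\nu}-1}{\eta}.
$$

The $N_k$ are independent, with $\langle N_k\rangle=\mu$ and $\langle N_k^2\rangle=\mu+2\mu^2$. Averaging gives

$$
Q\le m\kappa t\,\eta^me^{-m\eta\nu}\,\mu\,(\tilde\nu+\mu)^{m-1}(1+\tilde\nu+2\mu).
$$

Therefore

$$
F\ge\frac GQ\ge F_0=\frac{\nu^{m-1}}{(1+\mu)^{m+1}(\tilde\nu+\mu)^{m-1}(1+\tilde\nu+2\mu)} . \tag{11}
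$$

Since $\tilde\nu\le e^\nu-1\le\nu e^\nu$, we have $(\tilde\nu+\mu)/\nu\le e^{\nu+\mu/\nu}$ and $1+\tilde\nu+2\mu\le e^{\nu+2\mu}$. Thus

$$
F_0\ge e^{-\Delta},\qquad \Delta=m\nu+(m-1)\frac\mu\nu+(m+3)\mu . \tag{12}
$$

**Proof of Theorem 1.** A user's measurement is equivalent to a test for vacuum followed by a polarization measurement. Only the result of the test is reported. The polarization measurement commutes with everything the hub does, so it can be postponed.

Given the reports, the slots remain independent, and each clicked slot is in the state (1) conditioned on a click. The selected slots are therefore accepted with probability $Q/p^m$, and their fidelity obeys Eq. (11). A block contains a click in every network with probability $g=[1-(1-p)^L]^m$. Hence

$$
R=\frac{g}{L}\,\frac{Q}{p^m}. \tag{13}
$$

The single-pair events counted in Eq. (10) occur at rate $gG/(Lp^m)$. Since $G$ is linear in $\kappa$, this gives Eq. (5).

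Put $y=-\ln(1-p)$ and $x=Ly$, so that $g=(1-e^{-x})^m$. Equation (2) gives $p\le y\le\eta(\nu+\mu)$. Using $Q\ge G$ and Eq. (10),

$$
R\ge\frac gx\,\frac{G}{p^{m-1}}\ge\frac gx\;m\kappa t\eta\mu\,e^{-\Delta}. \tag{14}
$$

Choose

$$
\nu=\frac{\varepsilon}{2m},\qquad \mu=\frac{\varepsilon^2}{6m(m-1)} .
$$

Then $\Delta\le\varepsilon/2+\varepsilon/3+5\varepsilon^2/12\le\varepsilon$. So $F\ge1-\varepsilon$ and $e^{-\Delta}\ge0.67$. Also $y<0.88$, so for any $x_0\ge0.88$ some power of two $L$ places $x$ in $[x_0,2x_0)$.

For general $m$, take $x_0=\ln2m$. Then $g\ge1-me^{-x}\ge1/2$ and $g/x\ge1/(4\ln2m)$. Equation (14) gives the second bound in Eq. (4).

For $m=2$, take $x_0=0.88$. The derivative of $(1-e^{-x})^2/x$ has the sign of $1+2x-e^x$, which changes once for $x>0$, from positive to negative. The minimum on $[0.88,1.76]$ is therefore at an endpoint, and both endpoint values exceed $0.389$. This proves $\Gamma\ge0.389\,\kappa/p$. It also proves the first bound in Eq. (4), because $0.389\times0.67/6>1/24$. ∎

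**Proof of Theorem 2.** We use two known results.

- The receiver described above is equivalent to a basis-independent channel that outputs a vacuum flag or a qubit, followed by an ideal qubit measurement [16].
- For ideal qubit measurements on an arbitrary source, the asymptotic secret fraction is at least $1-h(e_Z)-h(e_X)$ [17]. Here $h$ is the binary entropy and $e_Z,e_X$ are the error rates. A biased basis choice makes the sifting loss negligible [18].

The early reports are the vacuum flags. The qubit measurements can be postponed until after all the hub's announcements, since no basis or outcome is revealed earlier. The providers, the reports and the hub together then form one basis-independent source of qubit pairs, and the secret fraction above applies.

It remains to bound the error rates in honest operation. The state $|\Psi^\pm\rangle$ gives opposite $Z$ outcomes, so after one user's bit flip $e_Z\le1-G/Q\le1-F_0$.

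For $e_X$, suppose first that $U_{j1}=U_{j2}$. The hub's measurement operator is $\sum_{n\ge1}|u_n\rangle\langle u_n|$, where

$$
|u_n\rangle=\frac{(U_{j1}b_1^\dagger+U_{j2}b_2^\dagger)^n}{\sqrt{n!}}|0\rangle .
$$

Its entries in the Fock basis are nonnegative. So are the amplitudes of Eq. (1) and the entries of the Kraus operators for loss. Hence $\rho_j$ is a sum of matrices with nonnegative entries, one of which is $(G/D)|\Psi^+\rangle\langle\Psi^+|$.

Double clicks contribute zero on average, so a user's mean $X$ outcome is given by

$$
\hat X=\sum_{n\ge1}\big(|n_+\rangle\langle n_+|-|n_-\rangle\langle n_-|\big),
$$

where $|n_\pm\rangle$ contains $n$ photons polarized at $\pm45^\circ$. Between $n$-photon states with $r$ and $s$ vertical photons, its entry is

$$
2^{-n}\sqrt{\tbinom nr\tbinom ns}\,\big[1-(-1)^{r+s}\big]\ge0 .
$$

Consequently $\operatorname{Tr}[\rho_j\,\hat X\otimes\hat X]\ge G/D$.

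The case $U_{j1}=-U_{j2}$ differs by the parity operator on $b_2$. This operator commutes with the loss channel, and it acts on Eq. (1) as the parity of $a_{H,2}$. It thus reverses the sign of the second user's $\hat X$, which that user corrects by a bit flip. Summing over $j$ gives a correlation of at least $G/Q$, so $e_X\le(1-F_0)/2$.

For $\nu=0.03$ and $\mu=0.0015$, Eq. (11) with $\tilde\nu\le e^{0.03}-1$ gives $F_0>0.904$. The secret fraction exceeds $1-h(0.096)-h(0.048)>0.265$. Equation (14), with $\Delta=0.1175$ and $g/x\ge0.389$, gives $R\ge1.03\times10^{-3}\kappa t\eta$. The product proves Eq. (6). For $L=1$ the same argument gives $K\ge0.265\,G$, which is of order $t\eta^2$. ∎

**Proof of Theorem 3.** We use four properties of the squashed entanglement $E$ [19], whose extension to infinite dimensions is treated in Ref. [20].

1. It does not increase under local operations and classical communication (LOCC) [19].
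2. It is monogamous: $E(A_1A_2{:}B)\ge E(A_1{:}B)+E(A_2{:}B)$ [21].
3. A state produced by $n$ uses of a pure-loss channel of transmittance $t$, with arbitrary LOCC, has $E\le n\Lambda(t)$ [22].
4. Distilling a key against a purifying adversary is equivalent to distilling a private state by LOCC [23]. A state with fidelity at least $1-\xi$ to a private state of $\ell$ bits satisfies $(1-2\sqrt\xi)\ell\le E+4$ (Theorem 2 of Ref. [24]).

(a) Nothing done by the providers or the hub depends on the users. We may therefore postpone the access loss and all the users' operations to the end. Let $A$ and $B$ be all the modes launched into the access links of the two networks, each together with a copy of the public record. Their state is produced by $n$ uses of trunk A and by LOCC between provider A and the rest. Property 3 gives $E(A{:}B)\le n\Lambda(t)$.

Divide every mode of $A$ equally among $q$ outputs, using beam splitters with vacuum inputs. Let $A_i$ consist of all the $i$-th outputs and a copy of the record. Define $B_j$ in the same way. These operations are local, so property 1 and repeated use of property 2 give

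$$
\sum_{i,j=1}^qE(A_i{:}B_j)\le n\Lambda(t).
$$

Every pair $A_iB_j$ is in the same state, namely that of $AB$ after transmittance $1/q$ on each mode. Each term is thus at most $n\Lambda(t)/q^2$. A further local attenuation by $q\eta\le1$ yields the state that the users actually receive, and the rest of the protocol is LOCC between the two groups. Properties 1 and 4 give

$$
(1-2\sqrt\xi)\,\ell\le n\Lambda(t)/q^2+4 .
$$

Dividing by $n$ and taking $n\to\infty$ and $\xi\to0$ proves Eq. (7).

(b) Merge the hub and all of network B into one trusted party, which can only increase the key. Provider A's emission is fixed, so we may assume that it is all delivered at the start. Let $C$ be the $n$ trunk outputs. Property 3 gives $E(A{:}C)\le n\Lambda(t)$. Dividing $A$ as above gives $E(A_1{:}C)\le n\Lambda(t)/q$. All later steps, including feedback and storage at the hub, are LOCC between the users of A and the merged party. Equation (8) follows as before. ∎

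**Loss of the switchable delay.** For $m=2$, the relative delay takes $2L-1$ values. These are covered by $\log_2L+1$ binary stages, which can be shared between the two arms with a fixed offset. Each arm then contains at most $\tfrac12\log_2L+2$ switches. If each has transmittance $\tau$, they contribute a factor of at least $\tau^2L^{-\delta}$ to $\kappa$, where $\delta=\tfrac12\log_2(1/\tau)$. Since $L<1.76/p$, the gain with this loss included grows at least as $p^{-(1-\delta)}$. It increases without bound for any $\tau>1/4$, provided the other contributions to $\kappa$ stay fixed.

**Optical phases.** The coherent pulse can be generated from a weak tap of the pump by difference-frequency generation, with a strong seed at the trunk wavelength. It then has the wavelength and timing of the intended user. If the pump has phase $\phi$ and the seed has phase $\sigma$, the emitted state is

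$$
e^{i(\phi-\sigma)(\hat n_H+\hat n_V)}\,e^{i\sigma\hat n_b}|\psi\rangle .
$$

The first factor has no effect on the user's detectors. The pump phases therefore drop out. Apart from the hub's internal paths, one phase per network must be stabilized, whatever the number of users.

**Dark counts.** Suppose that a dark count occurs in the monitored hub outputs with total probability $d$ per block. Given a selection, the target state then has weight at least $(1-d)w$, where $w=G/p^m\approx m\kappa t\mu/\nu$. The acceptance probability is at most $Q/p^m+d$. Hence $F\ge F_0-d-d/w$. The delay realization monitors $m$ outputs and the shutter realization monitors $mL$, so the former tolerates noisier detectors.

A user dark-count probability $d_u$ per slot multiplies both $G$ and the prefactor of the bound on $Q$ by $(1-d_u)^m$. Equation (11) then holds with $\tilde\nu=[e^{\eta\nu}/(1-d_u)-1]/\eta$. The stated scalings apply while $d\ll\varepsilon w$ and $md_u\ll\varepsilon\eta\nu$.
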